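\documentclass[a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newenvironment{preuve}[1][Proof]{\noindent\textbf{#1.} }{\ \rule{0.5em}{0.5em}\medskip}
\numberwithin{equation}{section}
\newcommand{\R}{\mathbb{R}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\Ot}{\tilde{\mathcal{O}}}
\newcommand{\Oe}{\mathcal{O}_{e}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\hh}{\mathfrak{h}}
\newcommand{\eps}{\varepsilon}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\im}{\operatorname{Im}}
\begin{document}

\title{Instability of the steady states and self-sustained oscillations in a Schr\"odinger--Poisson system with two shape resonances.}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
In the regime of quantum wells in a semiclassical island, the open 1D Schr\"odinger--Poisson system has been conjectured to evolve adiabatically, on the exponentially long lifetime of its shape resonances. We show that this fails for an open set of resonant tunneling diodes with two levels, under constant bias and stationary injection. For any fixed, sufficiently weak coupling and small $h$, all the steady states are unstable, with a growth rate at least of order $h^4$, and for generic initial data the potential has no limit as $t\to+\infty$. Under a further open condition on the barriers we construct exact time-periodic solutions. In these solutions the two levels are asymptotically equally occupied, although the lower one lies below all the injected energies.
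\end{abstract}

\section{Introduction}

At the mean field level, a resonant tunneling diode is described by a Schr\"odinger--Poisson system on the line, fed by a stationary flux of incoming waves. The dynamics and the steady states of such open systems were constructed by Nier \cite{Ni}. When the device consists of wells of width $h$ inside a barrier of width one, Bonnaillie-No\"el, Nier and Patel \cite{BNP1,BNP2} reduced the steady state problem, as $h\to0$, to finitely many equations for the charges carried by the shape resonances. For the time dependent problem, with a simplified nonlinearity, a formal reduction of the same kind is due to Jona-Lasinio, Presilla and Sj\"ostrand \cite{JPS,PS}.

Faraj, Mantile and Nier \cite{FMN1} conjectured that the full nonlinear dynamics also follows the resonant states, the Poisson potential varying at the exponentially small rate set by the resonance widths. The same picture is described in \cite[Section 1]{HMS}. It leads to rate equations
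\begin{equation}\label{rate}
\partial_tA_j=-\Gamma_j\,(A_j-f_j)
\end{equation}
for the occupations $A_j$ of the levels. Here the width $\Gamma_j$ and the equilibrium occupation $f_j$ are computed from the instantaneous potential. The supporting results of \cite{Pe,FMN1,FMN2,HMS} concern linear problems, where the slow variation of the potential is an assumption. A related question is whether the system reaches a steady state at all, as the self-consistent Landauer--B\"uttiker formalism supposes. Cornean and Marcelli \cite{CoMa} proved this for tight-binding models when the coupling is small compared with the inverse time integral of the local propagator, and left stronger couplings open. In the present regime that integral is exponentially large.

We show that both expectations fail for the selfadjoint Schr\"odinger--Poisson system with two resonances. The device is an ordinary double barrier operated at its second resonance. Every steady state is unstable on a time scale polynomial in $1/h$, and generic solutions do not relax. There are also exact periodic solutions whose occupations stay at a distance of order one from every equilibrium of (\ref{rate}).

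The cause is a population inversion. The upper level is filled from the emitter, while the lower one can only empty into the collector. A small coherence between them is an oscillating dipole, whose field is absorbed by the electrons reflected at the edge of the barrier. The energy is supplied by transitions to the lower level, and these increase the coherence. No particle has to cross a barrier, so the rate is not exponentially small.

This mechanism is an analogue of the Fermi golden rule instability of excited states of the nonlinear Schr\"odinger equation \cite{TsYa,SoWe,CPV}. The equality of the occupations is the gain saturation of maser theory \cite{La}. In the physical literature, plasma instabilities of quantum wells out of equilibrium are discussed in \cite{Ba}. Oscillations under constant bias have been obtained numerically in a Wigner--Poisson model \cite{JeBu} and with a discontinuous exchange-correlation potential \cite{Ku}. Bound states also produce persistent oscillations \cite{St}, but our Hamiltonians have none.

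\section{The model}

Let $I=[0,1]$, $c\in(0,1)$, $V_0,B>0$, and let $w\in L^\infty(\R)$ be nonnegative and supported in $[-1,1]$. For a bounded real function $V$ on $I$ we set
\[
H_V=-h^2\partial_x^2+1_I\,(V_0-Bx+V)-B\,1_{(1,+\infty)}-w_h\,,\qquad w_h(x)=w\Big(\frac{x-c}{h}\Big).
\]
Let $X$ be the space of complex Lipschitz functions on $I$ vanishing at both ends, extended by zero, with $\|W\|_X=\|W'\|_\infty$. The inverse $\G$ of $-\partial_x^2$ with Dirichlet conditions has the kernel $G(x,y)=\min(x,y)(1-\max(x,y))$, and maps $L^1(I)$ to $X$ with norm at most one.

The injection is described by the measure $dm=f(E)\,dE/2\pi$ on $(0,E_F)$, and we put $\hh=L^2(dm)$. After removing the phase $e^{-iEt}$, the wave functions $u(t,x,E)$ solve
\begin{equation}\label{SP}
i\partial_tu=(H_{V(t)}-E)\,u\,,\qquad V(t)=\nu\,\G\int|u(t,\cdot,E)|^2\,dm(E)\,,
\end{equation}
where the coupling $\nu>0$ does not depend on $h$.

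For $\im z\ge0$, let $k_0(z)=\sqrt z$ and $k_1(z)=\sqrt{z+B}$, taken in the closed first quadrant. A function is \emph{outgoing at energy $z$} if it is a multiple of $e^{-ik_0x/h}$ for $x<0$ and of $e^{ik_1x/h}$ for $x>1$. The incoming wave is
\[
u^{in}(x,E)=i\,(2h\sqrt E)^{-1/2}\,e^{i\sqrt E\,x/h}\,1_{x<0}\,,
\]
which corresponds to the weight $f(k^2)1_{k>0}\,dk/(2\pi h)$ of \cite{BNP1,FMN1}. Let $u^V(\cdot,E)$ be the solution of $(H_V-E)u=0$ such that $u-u^{in}$ is outgoing at energy $E$. When $(u^V,V)$ solves (\ref{SP}), we call it a \emph{steady state}. A \emph{periodic state} of frequency $\omega$ is a solution $u=\sum_{n\in\mathbb Z}u_n(x,E)e^{-in\omega t}$ such that $u_n-\delta_{n0}u^{in}$ is outgoing at energy $E+n\omega$. It has the same incoming waves as a steady state.

Our assumptions are the following.

\begin{description}
\item[h1)] The operator $-\partial_y^2-w$ has exactly two negative eigenvalues $e_1<e_2$, with real normalized eigenfunctions $\varphi_1,\varphi_2$. The equation $\varphi''+w\varphi=0$ has no nonzero bounded solution.

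\item[h2)] With $\lambda_j=V_0-Bc+e_j$ and $\omega_0=e_2-e_1$,
\[
-B<\lambda_1<0<\lambda_2<E_F<\min\{V_0-B,\ \omega_0\}\,.
\]
These inequalities imply $\omega_0<V_0$. The function $f\ge0$ is Lipschitz on $[0,+\infty)$ and vanishes beyond $E_F$. Moreover $f(\lambda_2)>0$, and $f$ is not identically zero on $(0,V_0-\omega_0)$.

\item[h3)] The Agmon distances $S_j^\ell=\big|\int_c^\ell(V_0-Bx-\lambda_j)^{1/2}dx\big|$, $\ell=0,1$, satisfy $S_2^0<S_2^1$.

\item[h4)] $S_1^1<2S_2^0$ and $\lambda_1+B\notin\omega_0\mathbb Z$.
\end{description}

The observables of interest are the occupations
\[
A_j(t)=\int\Big|\int_I\varphi_j^h(x)\,u(t,x,E)\,dx\Big|^2dm(E)\,,\qquad\varphi_j^h(x)=h^{-1/2}\varphi_j\Big(\frac{x-c}h\Big).
\]
For small $\nu$ and $j=1,2$, the contraction principle gives a unique solution $q^{(j)}\ge0$ of
\begin{equation}\label{qj}
q=f\big(\lambda_2+j\,\nu\,c(1-c)\,q\big)\,.
\end{equation}
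Both $q^{(1)}$ and $q^{(2)}$ tend to $f(\lambda_2)>0$ as $\nu\to0$.

\begin{description}
\item[Notation] a) $C$ denotes positive constants independent of $h$ and of the parameters in their stated ranges, and $h$ is always small. We write $Y\asymp Z$ for $Z/C\le Y\le CZ$.\newline
b) $Y=\Ot(Z)$ means $|Y|\le h^{-C}Z$, and $Y=\Oe(Z)$ means $|Y|\le e^{-1/(Ch)}Z$. Functions on $I$ are measured in the sup norm unless another norm is indicated.\newline
c) $(\varphi,u)=\int_I\varphi u$ is the \emph{bilinear} pairing, and $\langle z\rangle=1+|z|$.
\end{description}

\begin{theorem}\label{Th}
Assume (h1)--(h3). There is $\nu_0>0$ such that, for every $\nu\in(0,\nu_0)$, there are $h_0,C,N>0$ for which the following holds when $h<h_0$.\medskip\newline
$i)$ Steady states exist. For each of them $H_V$ has no eigenvalue and, uniformly as $h\to0$,
\[
V=\nu q^{(1)}G(\cdot,c)+o(1)\,,\qquad(A_1,A_2)=(0,q^{(1)})+o(1)\,.
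\]
$ii)$ Let $(u_*,V_*)$ be any steady state. The system (\ref{SP}) defines a global flow on $u_*+H^1(\R;\hh)$. Its linearization at $u_*$ has a solution with potential $\re(e^{-i\zeta t}W)$, where $W\neq0$ and
\[
\re\zeta=\omega_0+o(1)\,,\qquad h^4/C\le\im\zeta\le h\,.
\]
For every $\delta\in(0,1)$ there are a solution of (\ref{SP}) with $\|u(0)-u_*\|_{H^1(\R;\hh)}\le\delta$ and times $0\le t_1,t_2\le Ch^{-4}\log\frac1{h\delta}$ such that
\[
|t_1-t_2|\le1\,,\qquad\|V(t_1)-V(t_2)\|_\infty\ge h^N.
\]
$iii)$ The initial data in $u_*+H^1(\R;\hh)$ for which $V(t)$ converges in $L^\infty(I)$ as $t\to+\infty$ form a meagre set.\medskip\newline
$iv)$ If (h4) also holds, there is a periodic state of frequency $\omega=\omega_0+o(1)$ whose potential is not constant in time. Uniformly in $t\in\R$,
\[
V(t)=2\nu q^{(2)}G(\cdot,c)+o(1)\,,\qquad(A_1(t),A_2(t))=(q^{(2)},q^{(2)})+o(1)\,.
\]
\end{theorem}

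The assumptions are stable under small changes of $(V_0,B,c,w)$. They hold for the square well $w=9\cdot1_{[-1,1]}$ with $V_0=7.5$, $B=1$, $c=0.45$, $E_F=3.5$ and the zero temperature profile $f(E)=(E_F-E)_+$. In this example
\[
\lambda_1\approx-0.58,\quad\lambda_2\approx3.24,\quad S_2^0\approx0.90,\quad S_2^1\approx1.03,\quad S_1^1\approx1.49\,.
\]

Point $ii)$ excludes any exponentially small bound on $\partial_tV$, even for data exponentially close to a steady state and for times polynomial in $1/h$. Point $iv)$ shows that (\ref{rate}) fails at leading order. Indeed $\lambda_1<0$ gives $f_1=0$, so (\ref{rate}) predicts $A_1(t)\to0$, whereas in the periodic state the lower level stays filled for all times. The oscillating part of the potential which keeps it filled is exponentially small.

The scope of the result is limited in two ways.\newline
$I)$ We do not prove that the periodic state is stable or attracts other solutions, and we follow the instability only up to the amplitude $h^N$.\newline
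$II)$ The proof uses two levels and the dipole field given by the Poisson equation. It says nothing against (\ref{rate}) for a single level, or for the simplified nonlinearity of \cite{JPS,PS}.

Sections \ref{S3} and \ref{S4} contain the stationary analysis. The dynamics is studied in Sections \ref{S5} and \ref{S6}, and the proof is assembled at the end of Section \ref{S6}.

\section{Spectral properties of the frozen Hamiltonian}\label{S3}

Fix $\Lambda\in(E_F,V_0-B)$ and set
\[
\mathcal K=\{V\in X:\ V\ge0,\ \|V\|_X\le r_0\}\,,\qquad U=V_0-Bx+V\,.
\]
We choose $r_0\le B/2$ so small that the assumed conditions among (h2)--(h4) persist, with a uniform margin, when $V_0-Bx$ is replaced by $U$ and $\lambda_j$ by $\lambda_j+V(c)$. Note that $U'\le-B/2$. The estimates of this section are uniform in $V\in\mathcal K$ and do not involve $\nu$.

We first recall the Liouville--Green approximation. Suppose that $h^2u''=\kappa^2u$ on a subinterval of $I$ starting at $x_0$, with $|\kappa|+|\kappa'|\le C$ and $\re\kappa\ge1/C$. The functions $a_\pm=\kappa^{1/2}u\pm\kappa^{-1/2}hu'$ satisfy $a_\pm'=\pm h^{-1}\kappa a_\pm+\frac{\kappa'}{2\kappa}a_\mp$. Put $\Theta=h^{-1}\int_{x_0}^x\kappa$. Gronwall's lemma, followed by Duhamel's formula for $a_-$ and then for $a_+$, gives
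\begin{equation}\label{LG}
a_\pm(x)=e^{\pm\Theta}a_\pm(x_0)+\OO(h)\,e^{\re\Theta}\big(|a_+(x_0)|+|a_-(x_0)|\big)\,,\qquad x\ge x_0\,.
\end{equation}
The same holds with the orientation reversed. We write $d_E(x,y)=|\int_x^y(U-E)^{1/2}|$, and denote by $H_V^N$ the Neumann realization of $-h^2\partial_x^2+U-w_h$ on $I$.

\begin{lemma}\label{Llevels}
$H^N_V$ has exactly two eigenvalues below $\Lambda+1/C$, namely $E_j=\lambda_j+V(c)+o(1)$. Its real normalized eigenfunctions can be chosen with $\|\phi_j-\varphi_j^h\|_{L^2(I)}=o(1)$, and
\begin{equation}\label{decay}
|\phi_j(x)|\le Ch^{-1/2}e^{-d_{E_j}(c,x)/h}\,,\qquad|\phi_j(\ell)|\asymp h^{-1/2}e^{-d_{E_j}(c,\ell)/h}\quad(\ell=0,1)\,.
\end{equation}
\end{lemma}

\begin{preuve}
The eigenvalue asymptotics follow from the min-max principle. For the lower bounds use the IMS formula with a cutoff to $|x-c|\le h^{1/2}$ and $U\ge V_0-B$. For the upper bounds use truncations of $\varphi_j^h$.

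Starting (\ref{LG}) from the Neumann condition gives $|\phi_j(x)|\asymp|\phi_j(c\pm h)|e^{-d_{E_j}(c,x)/h}$ on each side of the well. The functions $h^{1/2}\phi_j(c+hy)$ are thus bounded in $H^1$ and have uniform exponential decay. Up to a sign they converge to $\varphi_j$, in $L^2$ and locally uniformly. Since $\varphi_j(\pm1)\ne0$, (\ref{decay}) follows.
\end{preuve}

The two exponential scales of the problem are
\[
\eps=e^{-d_{E_2}(0,c)/h}\,,\qquad\eta=e^{-d_{E_1}(c,1)/h}\,.
\]
By (h3), $\phi_j(\ell)=\Oe(\eps)$ unless $(j,\ell)=(2,0)$, and $\eta=\Oe(\eps)$. Under (h4) we also have $\eps^2=\Oe(\eta)$.

The product $\rho=\phi_1\phi_2$ has integral zero. The number $y_{12}=\int y\varphi_1\varphi_2\,dy$ is nonzero, because $\varphi_1\varphi_2$ has integral zero and changes sign exactly once. From the lemma and the formula
\begin{equation}\label{Gprime}
(\G F)'(x)=\int_I(1-y)F(y)\,dy-\int_0^xF
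\end{equation}
we obtain
\begin{equation}\label{rho}
\int_I(x-c)\rho=h(y_{12}+o(1))\,,\quad|(\rho,W)|\le Ch\|W\|_X\,,\quad(\rho,\G\rho)=\|(\G\rho)'\|_2^2\asymp h\,.
\end{equation}

\subsection{The reduced Green's function}

For $\im z\ge0$, the problem on $I$ with outgoing conditions is given by the operator $P(z):H^1(I)\to H^1(I)'$,
\[
(\varphi,P(z)u)=\int_I\big(h^2\varphi'u'+(U-w_h-z)\varphi u\big)-ih\sum_{\ell=0,1}k_\ell(z)\varphi(\ell)u(\ell)\,.
\]
It is Fredholm of index zero. If $P(z)u=F$, then
\begin{equation}\label{flux}
\im(\bar F,u)=\im z\,\|u\|_2^2+h\sum_\ell\re k_\ell(z)\,|u(\ell)|^2\,.
\end{equation}

The operator $P(z)$ is invertible for every bounded $V\ge0$. For $\im z>0$ this follows from (\ref{flux}). For real $z>-B$, (\ref{flux}) forces an element of the kernel to have zero Cauchy data at $x=1$. For $z\le-B$ we use $H_V^N\ge H_0^N>-B$. Hence $R(z)=P(z)^{-1}$, which equals $1_I(H_V-z)^{-1}1_I$, is continuous up to the real axis. The operator $H_V$ has no eigenvalue, and its spectrum is absolutely continuous. On $I$ we have
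\[
u^V(\cdot,E)=R(E)s_E\,,\qquad s_E=(2h\sqrt E)^{1/2}\delta_0\,.
\]
Resolvents will be measured as operators from finite measures to $C(I)$, that is, by the supremum of their continuous symmetric kernels.

Let $\Pi_j=\phi_j(\phi_j,\cdot)$ and $Q=1-\Pi_1-\Pi_2$. We denote by $R^\perp(z)$ the inverse of $QP(z)Q$ on the range of $Q$, extended by zero on $\phi_1,\phi_2$. The identity (\ref{flux}) also holds for $u=R^\perp(z)F$. When $\re z\le\Lambda$, Lemma \ref{Llevels} and Sobolev's inequality give, for $u=Qu$,
\begin{equation}\label{coer}
\|hu'\|_2^2+\langle\re z\rangle\|u\|_2^2+h\langle\re z\rangle^{1/2}\|u\|_\infty^2\le C\re(\bar u,P(z)u)\,.
\end{equation}
Since $\phi_j(\ell)=\Ot(\eps)$, the difference between $P(z)$ and $QP(z)Q+\sum_j(E_j-z)\Pi_j$ is $\Ot(\eps\langle z\rangle^{1/2})$ from $C(I)$ to measures. A Neumann series therefore gives
\begin{equation}\label{comp}
R(z)=R^\perp(z)+\sum_j\frac{\Pi_j}{E_j-z}+\Ot\big(\eps\langle z\rangle^{-1/2}\big)\qquad\text{if }\min_j|z-E_j|\ge h^5,
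\end{equation}
as soon as one of $R(z)$, $R^\perp(z)$ is known to exist and to be $\Ot(\langle z\rangle^{-1/2})$.

The next bound covers all energies, including those near the top of the barrier. What matters later is that the exponent $5/3$ is smaller than $2$.

\begin{lemma}\label{Lgreen}
Let $\tau(x)=1+h^{-1}\operatorname{dist}(x,\{0,c\})$. For $\im z\ge0$, $R^\perp(z)$ exists and
\begin{equation}\label{green}
|R^\perp(z;x,y)|\le Ch^{-5/3}\langle z\rangle^{-1/2}\tau(x)\tau(y)\,.
\end{equation}
\end{lemma}

\begin{preuve}
For real $z\le\Lambda$ this follows from (\ref{coer}). For $z=E\ge\Lambda$ it suffices, by (\ref{comp}), to prove the bound for $R(E)$. Let $P(E)u=F\in L^1(I)$, and set
\[
\mathsf f=h^{-1}\|\tau F\|_1,\quad M=\sup_I\frac{E^{1/2}|u|+|hu'|}{\tau},\quad Z=\mathsf fM+\mathsf f^2,\quad Y=h^{-1/3}Z^{1/2}.
\]
We shall prove $M\le CY$. This implies $M\le Ch^{-2/3}\mathsf f$, which is the required bound.

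By (\ref{flux}) and the boundary conditions, $E|u(\ell)|^2+|hu'(\ell)|^2\le CZ$. The function $\mathcal E=|hu'|^2+(E-U)|u|^2$ satisfies
\[
\mathcal E'=|U'||u|^2-2\re\big(\bar u'(F+w_hu)\big)\,,\qquad\int_I|Fu'|\le Z\,.
\]
If $E\ge\max U+1$, Gronwall's lemma gives $\mathcal E\le CZ$ and we are done. So let $E$ be bounded. We use two facts, valid on each side of the well $[c-h,c+h]$.
\begin{itemize}
\item[(a)] $\mathcal E(x)\le\mathcal E(x')+2Z$ for $x<x'$.
\item[(b)] On an interval $J$ where $U\ge E$, Kato's inequality gives $h^2|u|''\ge-|F|$. Since $\operatorname{dist}(y,\partial J)\le h\tau(y)$, it follows that $\sup_J|u|\le\max_{\partial J}|u|+\mathsf f$.
\end{itemize}

\emph{The allowed region on the right.} Let $x_+$ be the first point of $[c+h,1]$ where $U\le E$, or $x_+=1$ if there is none. On $[x_+,1]$, (a) gives $|hu'|^2+(x-x_+)|u|^2\le CZ$. Comparing $u(x)$ with the value of $u$ at $\min(x+h^{2/3},1)$, we find
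\begin{equation}\label{right}
|u|+|hu'|\le CY\qquad\text{on }[x_+,1]\,.
\end{equation}

\emph{The well.} We claim that $|u|+|hu'|\le CY$ on $[c-h,c+h]$. Otherwise there is a sequence with $h\to0$ along which the supremum of $|u|+|hu'|$ on the well is $1$ and $Y\to0$. Then $\mathsf f\to0$. Along a subsequence $E-U(c)\to e>e_2$, and $u(c+hy)$ converges in $C^1_{loc}$ to a nonzero solution of $-\varphi''-w\varphi=e\varphi$.

If $(x_+-c)/h$ has a bounded subsequence, (\ref{right}) shows that $\varphi$ has zero Cauchy data at some point, which is impossible. If not, $U\ge E$ on $[0,x_+]$. Then $e\le0$, and $\varphi$ is bounded by (b). This contradicts (h1) and proves the claim. By (b) we now also have $|u|\le CY$ on $[c+h,x_+]$.

\emph{The left side.} By (a), $\mathcal E\le CY^2$ on $[0,c-h]$. Let $x_-$ be the first point of this interval where $U\le E$, or $x_-=c-h$ if there is none. Then $|hu'|\le CY$ on $[x_-,c-h]$. Together with (b), this gives $|u(x)|\le CY(1+(c-x)/h)$ on $[0,c-h]$. Integrating $h^2|u|''\ge-|F|$ backwards from $x_-$ gives $h|u|'\le CY$ on $[0,c-h]$, so that also $|u(x)|\le CY(1+x/h)$.

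Thus $|u|\le CY\tau$ on $I$. Outside the well $|hu'|^2\le\mathcal E+C|u|^2$, and we conclude that $M\le CY$.

Finally, $R^\perp(z)$ exists for $\im z>0$ by (\ref{flux}). At fixed $h$ its kernel is holomorphic, continuous up to $\R$ and polynomially bounded. This follows from a Neumann series in a strip along $\R$, and from (\ref{flux}) and ellipticity elsewhere. The Phragm\'en--Lindel\"of principle for $(z+i)^{1/2}R^\perp(z;x,y)$ completes the proof.
\end{preuve}

By the resolvent identity, $R^\perp(z)-R^\perp(z')=\Ot(|z-z'|^{1/2})$. At a distance $1/C$ from the thresholds $0$ and $-B$ we have $\partial_zR^\perp=\Ot(1)$.

\begin{lemma}\label{Lbound}
Let $\ell\in\{0,1\}$, and let $J\subset I\setminus(c-h,c+h)$ be a segment of length at least $1/C$, with ends $\ell$ and $x_0$. Suppose that $|z|\le C$, $\im z\ge0$ and $U-\re z\ge1/C$ on $J$. Put $\kappa=(U-z)^{1/2}$ and $\eps'=\eps+e^{-d_{\re z}(\ell,x_0)/h}$. Then, for $x\in I$,
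\begin{equation}\label{bound}
R^\perp(z;x,\ell)=1_J(x)\,\frac{1+\OO(h+|x-\ell|)}{h\,(\kappa(\ell)-ik_\ell(z))}\,\exp\Big(-\frac1h\int_{[\ell,x]}\kappa\Big)+\Ot(\eps')\,,
\end{equation}
where $[\ell,x]$ is the unoriented segment. Moreover $\phi_j\,R^\perp(z;\cdot,\ell)=\Ot(\eps')$.
\end{lemma}

\begin{preuve}
Let $\tilde u$ solve $h^2\tilde u''=\kappa^2\tilde u$ on $J$ with $\tilde u(x_0)=0$, and extend it by zero. By (\ref{LG}) it can be normalized so that $P(z)\tilde u=\delta_\ell+\Ot(\eps')\delta_{x_0}$, and it then has the form (\ref{bound}). The function $d_{\re z}(\ell,x)+d_{E_j}(x,c)$ is monotone on $J$. Its values at the two ends show that $\phi_j\tilde u=\Ot(\eps')$. Hence $P(z)Q\tilde u=\delta_\ell+\Ot(\eps')$, and it remains to apply $R^\perp(z)$.
\end{preuve}

For $\re z\le\Lambda$ we let $J$ reach the well. Then $\eps'=\Oe(1)$, and $\eps'=\OO(\eps)$ if $\re z\le E_2+2h$. In particular the waves reflected by the barrier,
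\[
\psi_E=R^\perp(E)s_E\,,\qquad E\in[0,E_F]\,,
\]
satisfy
\begin{equation}\label{psi}
|\psi_E(x)|\le Ch^{-1/2}e^{-x/(Ch)}+\Oe(1)\,.
\end{equation}

\section{A Feshbach formula and spectral expansions for small $h$}\label{S4}

Let $\{j,j'\}=\{1,2\}$. We take $z\in[-C,0]$ if $j=1$, and $z\in[0,E_F]$ if $j=2$. Let $R_j(z)$ be the inverse of the compression of $P(z)$ to $\phi_j^\perp$. The argument leading to (\ref{comp}) gives
\begin{equation}\label{compj}
R_j(z)=R^\perp(z)+\frac{\Pi_{j'}}{E_{j'}-z}+\Ot(\eps)\,.
\end{equation}
We have $P(z)\phi_j=(E_j-z)\phi_j+F_j$, with $F_j=-ih\sum_\ell k_\ell(z)\phi_j(\ell)\delta_\ell$. Set
\[
\tilde\phi_j(z)=\phi_j-R_j(z)F_j\,,\qquad\Sigma_j(z)=(F_j,\tilde\phi_j)\,,\qquad\beta(E)=(\tilde\phi_2(E),s_E)\,.
\]
Then $P(z)\tilde\phi_j=(E_j+\Sigma_j-z)\phi_j$. Since $P(z)$ is symmetric for the bilinear pairing, we obtain the Feshbach formula
\begin{equation}\label{Fesh}
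P(z)u=F\iff u=R_j(z)F+a\,\tilde\phi_j\ \text{ with }\ (E_j+\Sigma_j-z)\,a=(\tilde\phi_j,F)\,.
\end{equation}
By (\ref{flux}), the widths are
\[
\Gamma_j:=-2\im\Sigma_j=2h\sum_\ell\re k_\ell\,|\tilde\phi_j(\ell)|^2\,.
\]
On the whole range of $z$ we have $\tilde\phi_j-\phi_j=\Ot(\eps)$, $\Sigma_j=\Ot(\eps^2)$ and $\beta=\Ot(\eps)$.

Now let $|z-E_j|\le2h$. The derivatives of $\Sigma_j$ and $\beta$ then obey the same bounds, and Lemma \ref{Lbound} gives
\begin{equation}\label{dressed}
\tilde\phi_j(\ell)=\phi_j(\ell)\Big(\frac{\kappa(\ell)}{\kappa(\ell)-ik_\ell}+\OO(h)\Big)+\Ot(\eps^2)\,,\qquad\phi_i\,(\tilde\phi_j-\phi_j)=\Ot(\eps^2)\,.
\end{equation}
Since $\re k_0=0$ near $E_1$, it follows that
\begin{equation}\label{widths}
\Gamma_2\asymp\eps^2\,,\qquad|\beta|^2=\Gamma_2\,(1+\Oe(1))\,,\qquad\text{and under (h4)}\quad\Gamma_1\asymp\eta^2\,.
\end{equation}

Integrals over the energy will be computed with the following lemma, in dimension one or two.

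\begin{lemma}\label{Llor}
Let $\eps^2\le\mu=\Oe(1)$. Let $M^0$ be a matrix which is diagonalizable with bounded condition number, with eigenvalues $\alpha_i=E_2+\Ot(\mu)$ such that $\im\alpha_i\le-\eps^2/C$. Let $b^0=\Ot(\eps)$ be a vector. Suppose that on $[0,E_F]$, with $\Delta=\mu+|E-E_2|$,
\[
M(E)-M^0=\Ot(\eps^2\Delta)\,,\qquad b(E)-b^0=\Ot(\eps\Delta)\,.
\]
Then $a(E)=(M(E)-E)^{-1}b(E)$ is well defined, and
\begin{equation}\label{lor}
\int|a|\,dm=\Ot(\eps),\quad\int|a|^2|E-E_2|\,dm=\Ot(\mu),\quad a=\Ot(\eps)\ \text{ if }|E-E_2|\ge h.
\end{equation}
Moreover $\int aa^*dm=\sigma^0+\Ot(\mu)$, where $\sigma^0=\Ot(1)$ is Hermitian and solves
\begin{equation}\label{lyap}
i\,(M^0\sigma^0-\sigma^0M^{0*})=f(E_2)\,b^0b^{0*}.
\end{equation}
\end{lemma}

\begin{preuve}
Put $\mathcal L=\sum_i|E-\alpha_i|^{-1}$. Then $\|(M^0-E)^{-1}\|\le C\mathcal L$, and
\[
\eps^2\mathcal L\le C\,,\qquad\int_0^{E_F}\mathcal L\,dE=\Ot(1)\,,\qquad\eps^2\mathcal L\Delta=\Ot(\mu)\,.
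\]
By the last bound, $M(E)-E$ is inverted by a Neumann series. With $a^0=(M^0-E)^{-1}b^0$ we get $a=\Ot(\eps\mathcal L)$ and $a-a^0=\Ot(\eps\mathcal L\Delta)$. Since $\int_0^{E_F}\eps^2\mathcal L^2\Delta\,dE=\Ot(\mu)$, this proves (\ref{lor}). As $f$ is Lipschitz, it also shows that $\int aa^*dm$ differs by $\Ot(\mu)$ from
\[
\sigma^0=f(E_2)\int_\R a^0a^{0*}\frac{dE}{2\pi}=f(E_2)\int_0^\infty e^{-itM^0}b^0b^{0*}e^{itM^{0*}}dt\,.
\]
Differentiating the last integrand gives (\ref{lyap}).
\end{preuve}

We apply (\ref{Fesh}) with $j=2$, and the lemma with $M=E_2+\Sigma_2$, $b=\beta$ and $\mu=\eps^2$. For $M^0$ and $b^0$ we take their values at $E_2$. This yields, on $I$,
\begin{equation}\label{static}
u^V=\psi_E+a(E)\phi_2+\Ot\big(\eps(1+|a|)\big)\,,\qquad\int|a|^2dm=f(E_2)+\Oe(1)\,.
\end{equation}
Consequently
\begin{equation}\label{nstatic}
\int|u^V|^2dm=\int|\psi_E|^2dm+f(E_2)\,\phi_2^2+\Oe(1)\,.
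\end{equation}

\begin{proposition}\label{Psteady}
If $\nu_0$ is small enough, steady states exist, and all their potentials belong to $\mathcal K$.
\end{proposition}

\begin{preuve}
A steady potential is nonnegative. Let $V\ge0$ be any bounded function and $u=u^V(\cdot,E)$. By (\ref{flux}), $|(s_E,u)|^2\le2|(s_E,u)|$. Hence $\re(\bar u,P(E)u)\le2$. Let $\phi_j^0$ be the eigenfunctions of $H_0^N$. From $H_V^N\ge H_0^N$ we get
\[
(\Lambda-E_F)\|u\|^2_{L^2(I)}\le2+C\sum_j|(\phi_j^0,u)|^2.
\]
Again by (\ref{flux}), $|(\phi_j^0,u)|^2\le2\im(\phi_j^0,R(E)\phi_j^0)$. By Stone's formula the integral of the right-hand side in $E$ is at most $2\pi$. Thus $\|u^V\|^2_{L^2(I;\hh)}\le C$, uniformly in $V\ge0$.

If $C\nu_0\le r_0$, the map $V\mapsto\nu\G\int|u^V|^2dm$ sends every bounded $V\ge0$ into $\mathcal K$. It is continuous for the sup norm, in which the convex set $\mathcal K$ is compact. Schauder's theorem gives a fixed point.
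\end{preuve}

\section{Evolution near the steady states}\label{S5}

From now on $\nu$ is fixed, and the constants may depend on it.

\subsection{The screened interaction}

For $\im\zeta\ge0$, the non-resonant part of the density induced in a state $\psi$ of energy $E$ by the potential $e^{-i\zeta t}W$ is
\begin{equation}\label{KEpsi}
K_{E,\psi}(\zeta)W=-\bar\psi\,R^\perp(E+\zeta)(W\psi)-\psi\,\overline{R^\perp(E-\bar\zeta)(\bar W\psi)}\,.
\end{equation}
Given $q_1,q_2\in[0,\|f\|_\infty]$, we add the contributions of the well and of the boundary layer:
\[
K=K^w+K^b\,,\qquad K^w=\sum_jq_jK_{E_j,\phi_j}\,,\qquad K^b=\int K_{E,\psi_E}\,dm\,.
\]
The bare and the screened self-interactions of the dipole $\rho$ are
\[
g_0=\nu(\rho,\G\rho)\asymp h\,,\qquad g(\zeta)=\big(\rho,(1-\nu\G K(\zeta))^{-1}\nu\G\rho\big)\,.
\]

\begin{lemma}\label{Lg}
For $\im\zeta\ge0$ we have $\|K(\zeta)\|_{X\to L^1}\le Ch^{1/3}$ and $g(\zeta)=g_0+\OO(h^{4/3})$. If moreover $|\re\zeta-(E_2-E_1)|\le h^{1/2}$ and $\im\zeta\le h^4$, then
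\begin{equation}\label{Img}
\im g(\zeta)\le-h^4/C\,.
\end{equation}
\end{lemma}

\begin{preuve}
Since $R^\perp\phi_j=0$, we may replace $W$ by $W-W(c)$ in $K^w$. By (\ref{decay}), $\|\tau(W-W(c))\phi_j\|_1\le Ch^{3/2}\|W\|_X$. Lemma \ref{Lgreen} then gives
\begin{equation}\label{Kw}
|K^wW(x)|\le Ch^{1/3}\|W\|_X\,h^{-1}e^{-|x-c|/(Ch)}\,,\qquad\int_IK^wW=0\,.
\end{equation}
The integral vanishes because the range of $R^\perp$ is orthogonal to $\phi_j$. In the same way, $W(0)=0$ and (\ref{psi}) give
\begin{equation}\label{Kb}
\|K^bW\|_1\le Ch^{1/3}\|W'\|_{L^\infty(0,c/2)}+\Oe(\|W\|_X)\,.
\end{equation}
Together with (\ref{rho}), this proves the first two statements.

Now let $W$ solve $W=\nu\G(\rho+KW)$, so that $\|W\|_X\le C$ and $g=(\rho,W)$. By (\ref{Gprime}), (\ref{rho}) and (\ref{Kw}), the derivative of $\G(\rho+K^wW)$ on $[0,c/2]$ is $-h(y_{12}+o(1))$. The contribution of $K^b$ is absorbed by (\ref{Kb}). Therefore
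\begin{equation}\label{field}
W(x)=-\nu h\,(y_{12}+o(1))\,x\qquad\text{on }[0,c/2]\,.
\end{equation}
Pairing $-W''=\nu(\rho+KW)$ with $\bar W$ shows that $\bar g+(\bar W,KW)$ is real. Thus $\im g=\im(\bar W,KW)$. The contribution of a state $(E,\psi)$ to this quantity is
\begin{equation}\label{absem}
-\im\big(\overline{W\psi},R^\perp(E+\zeta)W\psi\big)+\im\big(W\bar\psi,R^\perp(E-\bar\zeta)\bar W\psi\big)\,.
\end{equation}
Both imaginary parts are nonnegative and are given by (\ref{flux}).

Consider the second one, with $z=E-\bar\zeta$ and $u=R^\perp(z)\bar W\psi$. Since $E_F<\omega_0$, we have $\re z\le-1/C$, so that $\re k_0(z)\le Ch^4$. As $\|Q\bar W\psi\|_2\le Ch$, (\ref{coer}) gives $\|u\|_2^2+h|u(0)|^2\le Ch^2$. Lemma \ref{Lbound} with $\ell=1$ gives $u(1)=\Oe(1)$. The second term of (\ref{absem}) is therefore $\OO(h^6)$.

In the first term we keep only the states $\psi_E$ with $E$ in a compact subset of $(0,V_0-\omega_0)\cap(0,E_F)$ of positive $m$-measure. Such a set exists by (h2). Lemma \ref{Lbound} applies to $z=E+\zeta$ on a small fixed segment $[0,x_0]$. Let $\kappa_1$ and $\kappa_2$ be the values of $\kappa(0)$ at the energies $E$ and $z$. From (\ref{bound}) and (\ref{field}),
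\[
\big|(R^\perp(z)W\psi_E)(0)\big|\asymp h^{-1/2}\,\Big|\int_0^\infty xe^{-(\kappa_1+\kappa_2)x/h}dx\Big|\asymp h^{3/2}.
\]
By (\ref{flux}), the first term of (\ref{absem}) is at most $-h^4/C$ for these energies. This proves (\ref{Img}).
\end{preuve}

\subsection{The unstable mode}\label{S52}

Let $(u_*,V_*)$ be a steady state and $H_*=H_{V_*}$. We denote by $\|\cdot\|$ the norm of $\mathcal X=L^2(\R;\hh)$. With $u=u_*+r$ and $V=V_*+W$, the system (\ref{SP}) reads
\begin{equation}\label{eqr}
i\partial_tr=(H_*-E)r+W(u_*+r)\,,\qquad W=\nu\G\int\big(2\re(\bar u_*r)+|r|^2\big)dm\,.
\end{equation}
The term $W(u_*+r)$ is a continuous polynomial map of the form domain $H^1(\R;\hh)$ into itself. So (\ref{eqr}) is locally well posed there, and it conserves the energy $\langle r,(H_*-E)r\rangle+\frac1{2\nu}\|W'\|_2^2$. This bounds $\|hr'\|^2+\|W\|_\infty^2$ by a multiple of $1+\|r\|^2$. Since $\big|\partial_t\|r\|^2\big|\le C\|W\|_\infty\|r\|$, the flow is global in both time directions.

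The linearized equation is $\partial_tr=Lr$, where
\[
Lr=L_0r-i(\mathsf Cr)u_*\,,\qquad L_0=-i(H_*-E)\,,\qquad\mathsf Cr=2\nu\G\re\int\bar u_*r\,dm\,.
\]
We have $\|L-L_0\|\le C$, and the nonlinear remainder in (\ref{eqr}) is $\OO(\|r\|^2)$ for $\|r\|\le1$. The operator $L$ is real linear. We complexify it by treating $r$ and $\bar r$ as independent.

\begin{proposition}\label{Plin}
$L$ has an eigenvalue $-i\zeta_0$ with $\re\zeta_0=\omega_0+o(1)$ and $\gamma:=\im\zeta_0\in[h^4/C,h]$. Moreover $\|e^{tL}\|=\Ot(e^{3\gamma t/2})$ for $t\ge0$.
\end{proposition}

\begin{preuve}
Let $\im\zeta\ge h^5$. Write $L=L_0+\mathsf B\mathsf C$ with $\mathsf BW=(-iWu_*,iW\bar u_*)$, and put $R_0=(-i\zeta-L_0)^{-1}$. Then $\mathsf CR_0\mathsf B=\nu\G\chi(\zeta)$, where $\chi(\zeta)$ is the $m$-integral of (\ref{KEpsi}) with $\psi=u_*(\cdot,E)$ and with $R$ in place of $R^\perp$. Thus $-i\zeta$ is an eigenvalue if $1-\nu\G\chi$ has a kernel in $X$. If $1-\nu\G\chi$ is invertible, then
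\begin{equation}\label{resL}
(-i\zeta-L)^{-1}=R_0+R_0\mathsf B\,(1-\nu\G\chi)^{-1}\mathsf CR_0\,.
\end{equation}

Set $q=f(E_2)$ and $\omega=E_2-E_1$, and insert (\ref{static}) and (\ref{comp}) in $\chi$. By (\ref{lor}), the products of $\psi_E$ with $a\phi_2$ contribute $\Oe(1)$. With the same error we may put $E=E_2$ in the term containing $|a|^2$. The poles in (\ref{comp}) contribute $\Oe(1)$ for the states $\psi_E$. For the state $\phi_2$, the two terms containing $\Pi_2$ cancel. Computing the terms containing $\Pi_1$, we obtain
\[
\chi(\zeta)=\tilde K(\zeta)-\frac{2q\omega}{\zeta^2-\omega^2}\,\rho\,(\rho,\cdot)\,,\qquad\tilde K=K+\Oe(1)\,,
\]
where $K$ is taken with $(q_1,q_2)=(0,q)$ and $\tilde K$ is holomorphic. Let $\tilde g=g+\Oe(1)$ be defined with $\tilde K$ in place of $K$, and set
\[
D(\zeta)=\zeta^2-\omega^2+2q\omega\,\tilde g(\zeta)\,.
\]
By the formula for rank one perturbations, $1-\nu\G\chi$ has a kernel when $D=0$. Otherwise it has an inverse of norm at most $C(1+|D|^{-1})$.

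Let $\omega_*=(\omega^2-2q\omega g_0)^{1/2}=\omega+\OO(h)$, so that $D=\zeta^2-\omega_*^2+\OO(h^{4/3})$. Consider the rectangle
\[
\mathcal B=\{|\re\zeta-\omega_*|\le h,\ \ h^4/C_1\le\im\zeta\le h\}\,.
\]
We have $\re D\ge h/C$ on its right side, $\re D\le-h/C$ on its left side, and $\im D\ge h/C$ on its top. If $C_1$ is large, (\ref{Img}) gives $\im D\le-h^4/C$ on its bottom. The winding number of $D$ along $\partial\mathcal B$ is therefore one, and $D$ has exactly one zero $\zeta_0$ in $\mathcal B$.

The minimum principle for $D(\zeta)/(\zeta-\zeta_0)$ gives $|D|\ge h^4|\zeta-\zeta_0|/C$ on $\mathcal B$. On the rest of $\{\re\zeta\ge0,\ \im\zeta\ge h^4/C_1\}$ we have $|D|\ge h/C$. The case $\re\zeta<0$ follows by conjugation. By (\ref{resL}), $(s-L)^{-1}=\Ot(1)$ for $\re s\ge3\gamma/2$.

We conclude as in the proof of the Gearhart--Pr\"uss theorem \cite{Pr}. In this half-plane the resolvent identity gives $\|(s-L)^{-1}r\|=\Ot(\|(s-L_0)^{-1}r\|)$. Since $L_0$ is skew-adjoint, the Paley--Wiener theorem yields
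\[
\int_0^\infty e^{-3\gamma t}\|e^{tL}r\|^2dt=\Ot(\|r\|^2)\,.
\]
Duhamel's formula gives $\|e^{tL}r\|\le\|r\|+C\int_0^t\|e^{t'L}r\|\,dt'$, and the Cauchy--Schwarz inequality finishes the proof.
\end{preuve}

We pass to the nonlinear equation by the usual bootstrap, as in \cite{GuSt}. Take $W_0$ in the kernel of $1-\nu\G\chi(\zeta_0)$ with $\|W_0\|_\infty=1$. The function
\[
r_{lin}(t)=-e^{-i\zeta_0t}(H_*-E-\zeta_0)^{-1}W_0u_*-e^{i\bar\zeta_0t}(H_*-E+\bar\zeta_0)^{-1}\bar W_0u_*
\]
solves the linearized equation, with $\mathsf Cr_{lin}=2\re(e^{-i\zeta_0t}W_0)$. Its $H^1$ norm is at most $h^{-N_1}e^{\gamma t}$ for some fixed $N_1$.

Let $r$ solve (\ref{eqr}) with $r(0)=\delta'r_{lin}(0)$. As long as $\|r(t)\|\le2\delta'h^{-N_1}e^{\gamma t}\le1$, Duhamel's formula and Proposition \ref{Plin} give
\[
\|r(t)-\delta'r_{lin}(t)\|\le h^{-N_2}(\delta'e^{\gamma t})^2
\]
for some fixed $N_2\ge2N_1$. Choose $\delta'=\delta h^{N_2+2}$ and $T=\gamma^{-1}\log\frac1{h\delta}$, so that $\delta'e^{\gamma T}=h^{N_2+1}$. By continuity, both bounds hold on $[0,T]$. On this interval
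\[
V(t)-V_*=2\delta'\re(e^{-i\zeta_0t}W_0)+\OO(h^{N_2+2})\,.
\]
We evaluate this at a point where $|W_0|=1$ and use $\zeta_0=\omega_0+o(1)$. It follows that
\begin{equation}\label{nonlin}
\max_{t_1,t_2\in[T-1,T]}\|V(t_1)-V(t_2)\|_\infty\ge h^{N_2+1}/C\,.
\end{equation}

\subsection{Absence of relaxation}

In this subsection $h$ is fixed and the constants may depend on it.

\begin{lemma}\label{Lconv}
Let $u$ be a solution in $u_*+H^1(\R;\hh)$ such that $V(t)\to V_\infty$ uniformly. Then $u(t)\to u^{V_\infty}$ in $L^2(I;\hh)$. In particular, $(u^{V_\infty},V_\infty)$ is a steady state.
\end{lemma}

\begin{preuve}
Let $H=H_{V_\infty}$. Since $V_\infty\ge0$, the corresponding $R(E)$ exists for all real $E$, and it is selfadjoint for $E\le-B$. It is smooth in $E$ except at $0$ and $-B$, where it is an analytic function of $k_0$ and $k_1$ respectively. At $+\infty$ we have the standard bound $R(E)=\OO(E^{-1/2})$. The identity $R'=-RP'R$ then gives $R'=\OO(E^{-1})$ and $R''=\OO(E^{-3/2})$.

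In Stone's formula, the square root singularities contribute $\OO(t^{-3/2})$, and the rest can be integrated by parts twice. Hence $\|1_Ie^{-itH}1_I\|\le C\langle t\rangle^{-3/2}$.

For $r=u-u_*$, Duhamel's formula reads
\begin{multline*}
1_Ir(t)=1_Ie^{-it(H-E)}r(0)\\
-i\int_0^t1_Ie^{-i(t-s)(H-E)}\big[(V(s)-V_\infty)r(s)+(V(s)-V_*)u_*\big]ds\,.
\end{multline*}
The first term tends to zero because the spectrum is absolutely continuous. The kernel is integrable and $V(s)-V_\infty\to0$, so $1_Ir$ is bounded. It then converges to $-R(E)(V_\infty-V_*)u_*$, which equals $u^{V_\infty}-u_*$ on $I$.
\end{preuve}

\begin{proposition}\label{Pgen}
The initial data for which $V(t)$ converges form a meagre set.
\end{proposition}

\begin{preuve}
Let $(u^V,V)$ be a steady state, with linearization $L$. The operator $L-L_0$ is compact, because $X$ embeds compactly in $C(I)$. So $e^L$ is a compact perturbation of a unitary operator, and by Proposition \ref{Plin} it has an eigenvalue outside the unit disc.

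Hence there is an invariant splitting $\mathcal X=\mathcal X_+\oplus\mathcal X_-$, where $\mathcal X_+$ is nonzero, finite dimensional and contained in $D(L)\subset H^1$. There are also numbers $\mu_+>\mu_->1$ and an equivalent norm such that $|e^Lx_+|\ge\mu_+|x_+|$ and $|e^Lx_-|\le\mu_-|x_-|$ for $x_\pm\in\mathcal X_\pm$.

For $n\in\mathbb N$, let $Z(V,n)$ be the closed set of data such that $\|u(t)-u^V\|_{L^2(I;\hh)}\le\delta_V$ for all $t\ge n$. The nonlinearity depends only on the restriction of $u$ to $I$ and is supported in $I$. So the difference $r$ of two solutions with data in $Z(V,n)$ satisfies, for $t\ge n$,
\[
\|\partial_tr-Lr\|\le C\delta_V\|r\|\,,\qquad\|\partial_tr-L_0r\|\le C\,.
\]
By the second bound, $\|r(t)\|$ grows at most linearly. By the first, $r(t+1)=e^Lr(t)+\OO(\delta_V\|r(t)\|)$. If $\delta_V$ is small, this step preserves the cone $|r_-|\le|r_+|$ and multiplies $|r_+|$ there by at least $\mu_-$. Therefore $r(n)$ cannot be a nonzero element of $\mathcal X_+$. The flow at time $n$ is a homeomorphism, so $Z(V,n)$ has empty interior.

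Since $L^2(I;\hh)$ is separable, countably many of the open balls with center $u^{V}$ and radius $\delta_{V}$ cover the set of steady states. By Lemma \ref{Lconv}, the data for which $V(t)$ converges lie in the union of the corresponding sets $Z(V,n)$.
\end{preuve}

\section{Time-periodic states}\label{S6}

We now assume (h4), so that $\eps^2=\Oe(\eta)$ and $\eta=\Oe(\eps)$. For a Banach space $Y$, let $\mathcal A(Y)$ be the space of series $u=\sum_nu_ne^{-in\theta}$ with the norm $\sum_n\langle n\rangle\|u_n\|_Y$. The space $\mathcal A(C(I))$ is a Banach algebra. Let $\mathcal Y$ be the set of real valued $y\in\mathcal A(X)$ with $y_0=0$ and $\|y\|\le1/h$.

We look for a potential of the form $V+v(\omega t)$. It is built from parameters
\begin{equation}\label{param}
(V,y,\xi_1,\xi_2)\in\mathcal K\times\mathcal Y\times[h,h^{-2}]\times[-1,1]
\end{equation}
by the following formulas, in which all spectral quantities refer to $V$:
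\begin{gather*}
\Omega=\xi_1\eta\,,\qquad\omega=E_2-E_1+\xi_2\Omega\,,\\
\hat p=\Omega\,\frac{1-(\rho,y_1)}{g_0}\,,\qquad v=\Omega y+2\nu\re(\hat pe^{-i\theta})\,\G\rho\,.
\end{gather*}
Thus $\xi_1$ fixes the amplitude and $\xi_2$ the detuning. By (\ref{rho}),
\begin{equation}\label{vsize}
(\rho,v_{\pm1})=\Omega\,,\qquad|\hat p|+\|v\|_{\mathcal A(X)}\le C\Omega/h=\Ot(\eta)\,.
\end{equation}
We write $q=f(E_2)$, and $\vartheta=\sum_{|n|\ge2}\|v_n\|_X$ for the size of the higher harmonics.

\subsection{A decomposition of the charge density}

On $I$, the linear problem with the potential $V+v(\omega t)$ reads
\begin{equation}\label{Floq}
P(E+n\omega)u_n+(vu)_n=\delta_{n0}s_E\,,\qquad n\in\mathbb Z\,.
\end{equation}
Put $n_1=-1$ and $n_2=0$. By (h2), $|E+n\omega-E_j|\ge1/C$ for $E\in[0,E_F]$ and $n\ne n_j$. Let $\mathcal R$ act on the $n$-th coefficient by $\mathcal R_n=R_j(E+n\omega)$ if $n=n_j$, and by $\mathcal R_n=R(E+n\omega)$ otherwise. Then $\mathcal R=\Ot(1)$.

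Write $\tilde\phi_j=\tilde\phi_j(E+n_j\omega)$, $\Sigma_j=\Sigma_j(E+n_j\omega)$ and $\Phi_j=\tilde\phi_je^{-in_j\theta}$. By (\ref{Fesh}), the equation (\ref{Floq}) is equivalent to
\begin{equation}\label{uFloq}
u=(1+\mathcal Rv)^{-1}u^0,\quad u^0=R_2(E)s_E+a_1\Phi_1+a_2\Phi_2,\quad(M(E)-E)\,a=b(E).
\end{equation}
With $\mathcal T=v(1+\mathcal Rv)^{-1}=v-v\mathcal Rv+\Ot(\eta^3)$, the coefficients are
\[
M_{ij}=\delta_{ij}(E_j+\Sigma_j-n_j\omega)+\big(\tilde\phi_i,(\mathcal T\Phi_j)_{n_i}\big),\qquad b_i=\delta_{i2}\beta-\big(\tilde\phi_i,(\mathcal TR_2s_E)_{n_i}\big).
\]

Since $v_0=0$, the terms containing $\mathcal T$ in $M_{11}$, $M_{22}$ and $b_2$ are $\Ot(\eta^2)$. On all of $[0,E_F]$ we also have $M_{12},M_{21}=\Omega+\Ot(\eta\eps)$, and $b_1=\Oe(\eta)$ by Lemma \ref{Lbound}.

In the \emph{window} $|E-E_2|\le h$ we have the sharper estimates
\begin{gather}
\partial_EM_{jj}=\Ot(\eps^2)\,,\quad M_{12},M_{21}=\Omega+\Ot(\eta\eps^2+\eta\vartheta)\,,\quad b_1=\Ot(\eta\eps)\,,\label{win1}\\
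-2\im M_{11}=\Gamma_1(E-\omega)+\Oe(\eta^2)+\Ot(\vartheta^2)\,.\label{win2}
\end{gather}
The first holds because, by (h2) and (h4), all the energies $E+n\omega$ stay away from the thresholds. In $M_{12}$ and $M_{21}$, the term linear in $v$ is computed from (\ref{dressed}) and (\ref{vsize}). The quadratic term contains only products $v_nv_{n'}$ with $n+n'=\pm1$, so one factor is a higher harmonic. The bound on $b_1$ is Lemma \ref{Lbound} with $\eps'=\OO(\eps)$.

For (\ref{win2}), the term containing $\mathcal T$ in $M_{11}$ equals
\[
-\sum_n\big(\overline{v_n\phi_1},\mathcal R_{n-1}v_n\phi_1\big)+\Oe(\eta^2)\,.
\]
The terms with $|n|\ge2$ are $\Ot(\vartheta^2)$. For $n=\pm1$ the energy is below $\Lambda$, and the poles in (\ref{comp}) and (\ref{compj}) give real contributions. The imaginary part due to $R^\perp$ is $\Oe(\eta^2)$, by (\ref{flux}) and Lemma \ref{Lbound}.

We now apply Lemma \ref{Llor} with
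\[
\mu=\eta+\frac{\eta\vartheta}{\eps^2}\,,\qquad M^0=\begin{pmatrix}M_{11}(E_2)&\Omega\\ \Omega&M_{22}(E_2)\end{pmatrix},\qquad b^0=\begin{pmatrix}0\\ \beta(E_2)\end{pmatrix}.
\]
The required bounds on $M-M^0$ and $b-b^0$ follow from the estimates above. To check the condition on $M^0$, set $\gamma_j=-2\im M^0_{jj}$, so that $\gamma_2=\Gamma_2(E_2)(1+\Oe(1))$ and $\gamma_1=\Ot(\eta^2)$. We have
\[
\frac{M^0-E_2}\Omega=\begin{pmatrix}\xi_2&1\\1&0\end{pmatrix}+\Oe(1)\,.
\]
Hence the normalized eigenvectors of $M^0$ are almost orthogonal, and their components have modulus at least $1/C$. The eigenvalues therefore have imaginary part at most $-\eps^2/C$. So the lemma applies, and (\ref{Floq}) has a unique solution in $\mathcal A(C(I))$.

Let $\sigma=\int aa^*dm$. The coherence between the two levels is $p=\sigma_{21}$, and we put $p^0=\sigma^0_{21}$. The equation (\ref{lyap}) consists of the stationary Bloch equations
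\begin{gather*}
\gamma_1\sigma_{11}^0=2\Omega\im p^0\,,\qquad\gamma_2\sigma_{22}^0+2\Omega\im p^0=q\,|\beta(E_2)|^2,\\
\big(\overline{M^0_{11}}-M^0_{22}\big)\,p^0=\Omega\,(\sigma^0_{11}-\sigma^0_{22})\,.
\end{gather*}
The first gives $\im p^0=\Ot(\eta)$. The imaginary part of the third gives
\begin{equation}\label{rep}
\re p^0=-(\xi_2+\Oe(1))\,\frac{\gamma_1}{\gamma_1+\gamma_2}\,\sigma^0_{11}\,.
\end{equation}
Thus $p^0=\Oe(1)$, and then $\sigma^0_{11}-\sigma^0_{22}=\Oe(1)$. The second equation and (\ref{widths}) now yield
\begin{equation}\label{sigma}
\sigma^0=q\,\mathrm{Id}+\Oe(1)\,,\qquad\sigma=q\,\mathrm{Id}+\Oe(1)\,.
\end{equation}

\begin{lemma}\label{Ldens}
Let $\mathsf n=\int|u|^2dm$, and take $K$ with $q_1=q_2=q$. The Fourier coefficients of $\mathsf n$ satisfy
\begin{align}
\mathsf n_0&=\int|\psi_E|^2dm+q\,(\phi_1^2+\phi_2^2)+\Oe(1)\,,\label{n0}\\
\mathsf n_n&=\delta_{n1}\,p\rho+K(n\omega)v_n+c_n(\rho,v_n)\rho+\mathsf r_n\,,\qquad n\ge1\,,\label{nn}
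\end{align}
where the $c_n$ are real, $|c_n|\le C$, and $\sum_n\langle n\rangle\|\mathsf r_n\|_1=\Oe(\eta)$.
\end{lemma}

\begin{preuve}
In $\mathcal A(C(I))$ we have
\begin{equation}\label{u2}
|u|^2=|u^0|^2-2\re\big(\overline{u^0}\,\mathcal Rvu^0\big)+\Ot\big(\eta^2(1+|a|^2)\big)\,.
\end{equation}
The formula (\ref{n0}) follows from (\ref{lor}) and (\ref{sigma}).

The function $|u^0|^2$ has only the harmonics $0,\pm1$. Its coefficient of $e^{-i\theta}$ is $(R_2s_E+a_2\tilde\phi_2)\overline{a_1\tilde\phi_1}$. Outside the window, the first row of $(M-E)a=b$ gives $a_1=\Oe(\eta)$. In the window, Lemma \ref{Lbound} and (\ref{dressed}) give $\tilde\phi_1R_2s_E=\Ot(\eps)$ and $\tilde\phi_2\overline{\tilde\phi_1}=\rho+\Ot(\eps^2)$. By (\ref{lor}) and $\eps^2=\Oe(\eta)$, the integral of this coefficient is $p\rho+\Oe(\eta)$.

The second term of (\ref{u2}) contains a factor $\Ot(\eta)$, so we may neglect exponentially small errors in its other factors. We replace $u^0$ by $\psi_E+\sum_ja_j\phi_je^{-in_j\theta}$. By (\ref{lor}), we drop the products of $\psi_E$ with $a$, and put $E=E_2$ in the terms quadratic in $a$. By (\ref{sigma}), we replace $\sigma$ by $q\,\mathrm{Id}$.

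The $n$-th coefficient is then a sum of expressions (\ref{KEpsi}) at $\zeta=n\omega$, with $\mathcal R$ in place of $R^\perp$. In the term of $\phi_1$ the energy is $E_1-\xi_2\Omega$, and this shift is negligible by H\"older continuity. We expand $\mathcal R$ by (\ref{comp}) and (\ref{compj}). The part $R^\perp$ gives $K(n\omega)v_n$. For the states $\psi_E$ the poles are negligible. For the state $\phi_j$ the two terms containing $\Pi_j$ cancel. Those containing $\Pi_{j'}$ have real denominators bounded away from zero, and they give $c_n(\rho,v_n)\rho$. All these errors are uniform in $n$.
\end{preuve}

\subsection{The reduced equations and proof of Theorem \ref{Th}}

On the set (\ref{param}) we define a map by
\begin{gather*}
V^\sharp=\nu\G\mathsf n_0\,,\qquad y^\sharp_n=\overline{y^\sharp_{-n}}=\Omega^{-1}\nu\G(\mathsf n_n-\delta_{n1}p\rho)\quad(n\ge1)\,,\\
\xi_1^\sharp=\big[\xi_1+\im(p-\hat p)\big]\,,\qquad\xi_2^\sharp=\big[\xi_2+\re(p-\hat p)\big]\,,
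\end{gather*}
where $y_0^\sharp=0$ and $[\,\cdot\,]$ denotes the nearest point of the corresponding interval. By (\ref{n0}) and (\ref{psi}), $\|\mathsf n_0\|_1$ is bounded independently of $\nu$. So $V^\sharp\in\mathcal K$ if $\nu_0$ is small. By (\ref{nn}), (\ref{vsize}) and Lemma \ref{Lg}, $\|y^\sharp\|\le Ch^{-2/3}$. The map therefore preserves the set (\ref{param}).

This set is convex. It is compact when $\mathcal K$ carries the sup norm and $\mathcal Y$ the norm $\sum_n\|y_n\|_\infty$. For this topology $E_j$, $\phi_j$, $\omega$, $v$ and each $\mathcal R_n$ depend continuously on the parameters. The $\mathcal R_n$ are uniformly bounded, and the Neumann series in (\ref{uFloq}) converges uniformly. Hence the map is continuous, and Schauder's theorem gives a fixed point.

\begin{proposition}\label{Pper}
At a fixed point, $p=\hat p$.
\end{proposition}

\begin{preuve}
The equation $y=y^\sharp$ reads
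\[
v_n=\nu\G\big[\delta_{n1}\hat p\rho+K(n\omega)v_n+c_n(\rho,v_n)\rho+\mathsf r_n\big]\,,\qquad n\ge1\,.
\]
For $n\ge2$ it gives $\vartheta=\Oe(\eta)$. Consequently $\mu=\Oe(\eta^2/\eps^2)$. By (\ref{win2}) and (\ref{widths}), we also have $-\im M_{11}\asymp\eta^2$ in the window.

For $n=1$, solving for $v_1$ and pairing with $\rho$ gives
\[
\Omega=g(\omega)(\hat p+c_1\Omega)+\Oe(\eta)\,.
\]
Since $c_1$ is real and $|g|\asymp h$, (\ref{Img}) implies
\begin{equation}\label{imphat}
h^2\Omega/C\le\im\hat p\le|\hat p|\le C\Omega/h\,.
\end{equation}

\emph{The frequency.} We have $\re(p-\hat p)=\re p^0+\Oe(\eta^2/\eps^2)$. If $\xi_2=\pm1$, then (\ref{rep}) shows that $\mp\re(p-\hat p)\asymp\eta^2/\eps^2$. The map would move $\xi_2$ inwards, which is impossible at a fixed point. So $|\xi_2|<1$, and $\re p=\re\hat p$.

\emph{The amplitude.} Multiply the first row of $(M-E)a=b$ by $\bar a_1$ and take the imaginary part:
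\[
\Omega\im(a_2\bar a_1)=-\im M_{11}\,|a_1|^2-\im\big((M_{12}-\Omega)a_2\bar a_1\big)+\im(b_1\bar a_1)\,.
\]
We integrate this over the window. By (\ref{lor}) and (\ref{sigma}), the first term on the right gives a quantity $\asymp\eta^2$. By (\ref{win1}) and (\ref{lor}), the other two give $\Ot(\eta\eps^2+\eta\vartheta)=\Oe(\eta^2)$. The complement of the window contributes $\Ot(\eta\eps^2)$ to $\Omega\im p$. Hence
\[
\Omega\im p\asymp\eta^2\,,\qquad\text{that is,}\qquad\im p\asymp\eta/\xi_1\,.
\]
We compare this with (\ref{imphat}). If $\xi_1=h$, then $\im p\asymp\eta/h$ and $|\hat p|\le C\eta$. If $\xi_1=h^{-2}$, then $\im p\asymp h^2\eta$ and $\im\hat p\ge\eta/C$. In both cases the map would move $\xi_1$ inwards. So $\xi_1$ is interior, and $\im p=\im\hat p$.
\end{preuve}

\begin{preuve}[Proof of Theorem \ref{Th}]
$i)$ Existence is Proposition \ref{Psteady}, and the absence of eigenvalues was shown in Section \ref{S3}. Every steady potential lies in $\mathcal K$, so (\ref{static}) and (\ref{nstatic}) apply. By (\ref{decay}) and (\ref{psi}),
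\begin{equation}\label{limG}
\G\phi_j^2=G(\cdot,c)+\OO(h)\,,\qquad\G|\psi_E|^2=\OO(h)\,.
\end{equation}
Thus $V=\nu f(E_2)G(\cdot,c)+\OO(h)$. Since $E_2=\lambda_2+V(c)+o(1)$, the number $f(E_2)$ solves (\ref{qj}) with $j=1$ up to $o(1)$. Therefore $f(E_2)=q^{(1)}+o(1)$. The occupations follow from (\ref{static}) and Lemma \ref{Llevels}.

$ii)$ The flow was constructed in Section \ref{S52}. The growing mode is given by Proposition \ref{Plin}. The last statement is (\ref{nonlin}), with $N=N_2+2$.

$iii)$ This is Proposition \ref{Pgen}.

$iv)$ At the fixed point, Proposition \ref{Pper} gives $V+v=\nu\G\mathsf n$. We extend each $u_n$ outside $I$ so that $u_n-\delta_{n0}u^{in}$ is outgoing at energy $E+n\omega$. For each $E>0$, the series $\sum_nu_ne^{-in\omega t}$ and its time derivative converge uniformly on $\R^2$. By (\ref{Floq}), the sum is a periodic state. Its potential is not constant in time, since $(\rho,v_1)=\Omega>0$.

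By (\ref{vsize}), (\ref{n0}) and (\ref{limG}), this potential is $2\nu qG(\cdot,c)+\OO(h)$. As in $i)$, it follows that $q=q^{(2)}+o(1)$. Finally (\ref{uFloq}) and (\ref{sigma}) give $A_j(t)=\sigma_{jj}+o(1)=q^{(2)}+o(1)$, uniformly in $t$.
\end{preuve}

\end{document}
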